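\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\O{\Omega}
\def\EE{\mathcal E}
\def\KK{\mathcal K}
\def\As{\mathcal A}
\def\LL{\mathcal L}
\def\DD{\mathsf D}
\def\e{\varepsilon}

\title[Comparison results for parabolic Robin problems]
{P\'olya--Szeg\H o-type inequalities for the Robin energy\\ and sharp comparison results\\ for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether Bandle's comparison theorem for parabolic equations extends to the Robin condition $\partial_\nu u+\beta u=0$. We show that it does not: it fails in every $L^p$, $1<p<\infty$, even in a ball. If, however, the symmetrized data have logarithmic slope at most $\beta$, then the comparison holds in $L^p$ for $1\le p\le2$, in every dimension and for measurable time-dependent coefficients. The Robin heat kernel satisfies a Riesz-type rearrangement inequality in the same class. The thresholds $2$ and $\beta$ are optimal. The proofs rest on P\'olya--Szeg\H o-type inequalities for pairs of functions with nested level sets.
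\end{abstract}

\maketitle

\section{Introduction}
A classical theorem of Bandle \cite{Ba} says that Schwarz symmetrization slows down diffusion. Let $u\ge0$ solve the heat equation in a bounded open set $\O\subset\RR^N$ with Dirichlet conditions, and let $v$ solve the problem with symmetrized data in the centered ball $B=B_R$ having the measure of $\O$. Then $u(t)\prec v(t)$, which means that
\begin{equation}\label{conc}
\int_{B_r}u(t)^\star\,dx\le\int_{B_r}v(t)\,dx\qquad\text{for all }r\le R\,,
\end{equation}
where $\star$ denotes the Schwarz rearrangement. In particular, for $1\le p\le\infty$,
\begin{equation}\label{Lp}
\|u(t)\|_{L^p(\O)}\le\|v(t)\|_{L^p(B)}\,.
\end{equation}
The theorem has been extended to general operators and to manifolds (see e.g.\ \cite{ALT}, \cite{CMW}).

Under the Robin condition $\partial_\nu u+\beta u=0$ the level sets of $u$ reach $\partial\O$, and symmetrization may increase the energy. The Faber--Krahn inequality was nevertheless proved by Bossel \cite{Bo} and Daners \cite{Da}; see also \cite{BD}, \cite{BG}, and \cite{BFNT} for its quantitative form. For the Poisson equation, Alvino, Nitsch and Trombetti \cite{ANT} compared certain Lorentz norms. These include the $L^1$ and $L^2$ norms when $N=2$ or when the source is constant, while the $L^2$ comparison can fail for $N=3$. Further elliptic results are in \cite{ABCMP}, \cite{AGM}, \cite{CLW} and, for other symmetrizations, in \cite{La}. The problem of extending Bandle's theorem to Robin conditions was raised by Cheng, Ma and Wang \cite[Introduction]{CMW}. In this paper we show that the extension is false as it stands, and we prove a substitute with optimal thresholds.

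Our starting point is an idea of Brock, Chiacchio, Ferone and Mercaldo \cite{BCFM}. They showed that $\int\nabla u\cdot\nabla w$ does not increase under symmetrization when $u,w\ge0$ vanish on the boundary and
\begin{equation}\label{HL=}
\int_\O uw\,dx=\int_Bu^\star w^\star\,dx\,.
\end{equation}
They then obtained comparison results by carrying the solution of a dual symmetrized problem over to the level sets of $u$.

From now on $N\ge2$, $\beta>0$, and $\O$ is a bounded open set with Lipschitz boundary. We put
$$
\EE_\O(u,w)=\int_\O\nabla u\cdot\nabla w\,dx+\beta\int_{\partial\O}uw\,d\mathcal H^{N-1},
$$
and we denote by $\Delta_\O$ the associated Robin Laplacian. For $\alpha>0$, let $\KK_\alpha$ be the cone of radial Lipschitz functions $F$ on $B$ such that
$$
0\le-\partial_rF\le\alpha F\,.
$$
The inequality of \cite{BCFM} has the following Robin counterpart.

\begin{theorem}\label{PS}
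Let $a,b>0$. If $2ab\le\beta(a+b)$, then
\begin{equation}\label{PSR}
\EE_\O(u,w)\ge\EE_B(u^\star,w^\star)
\end{equation}
for all nonnegative $u,w\in H^1(\O)$ satisfying \eqref{HL=}, $u^\star\in\KK_a$ and $w^\star\in\KK_b$. If $2ab>\beta(a+b)$, this statement is false even for $\O=B$.
\end{theorem}

The next result is an analogue of the Riesz inequality for the Robin heat kernel.

\begin{theorem}\label{Riesz}
Let $f,g$ be nonnegative functions on $\O$ with $f^\star,g^\star\in\KK_\beta$. Then
\begin{equation}\label{RR}
\int_\O g\,e^{t\Delta_\O}f\,dx\le\int_Bg^\star\,e^{t\Delta_B}f^\star\,dx\qquad\text{for all }t>0\,.
\end{equation}
The cone $\KK_\beta$ cannot be replaced by $\KK_\alpha$ for any $\alpha>\beta$.
\end{theorem}

Now let $\DD(x,t)$ be a bounded measurable symmetric matrix with $\DD\xi\cdot\xi\ge|\xi|^2$. We compare the weak solutions of
\begin{equation}\label{P}
\begin{cases}
u_t-\operatorname{div}(\DD\nabla u)=f&\text{in }\O\times(0,\infty),\\
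\DD\nabla u\cdot\nu+\beta u=0&\text{on }\partial\O\times(0,\infty),\\
u(0)=u_0&\text{in }\O,
\end{cases}
\end{equation}
and of the symmetrized problem
\begin{equation}\label{Pstar}
\begin{cases}
v_t-\Delta v=F&\text{in }B\times(0,\infty),\\
\partial_\nu v+\beta v=0&\text{on }\partial B\times(0,\infty),\\
v(0)=v_0&\text{in }B.
\end{cases}
\end{equation}
Let $\As(\O)=\min_x|\O\triangle(x+B)|/|\O|$ be the Fraenkel asymmetry. With a constant $c_N>0$ depending only on $N$, we set
\begin{equation}\label{delta}
\kappa=c_N\frac\beta R\,e^{-9\beta R},\qquad \theta(t)=1-e^{-t/R^2},\qquad
\delta(t)=\exp\Big(-\kappa\As(\O)^2\int_0^t\theta\Big).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let the data be bounded and nonnegative. Assume that $u_0\prec v_0\in\KK_\beta$ and that $f(s)\prec F(s)\in\KK_\beta$ for a.e.\ $s>0$. Then
\begin{equation}\label{comp}
\|u(t)\|_{L^p(\O)}\le\|v(t)\|_{L^p(B)}\qquad\text{for all }t>0\text{ and }1\le p\le2\,.
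\end{equation}
If equality holds for one such pair $(t,p)$ with $v(t)\not\equiv0$, then $\O$ is a ball. If $f=F=0$, the right-hand side can be multiplied by $\delta(t)$.
\end{theorem}

One may take $v_0=u_0^\star$ and $F=f^\star$ whenever these belong to $\KK_\beta$. The restrictions in Theorem \ref{main} are not due to the method.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $2(p-1)\alpha>p\beta$. There is a Lipschitz function $u_0$ on $B$ with $u_0^\star=e^{-\alpha|x|}\in\KK_\alpha$ such that
$$
\|e^{t\Delta_B}u_0\|_{L^p(B)}>\|e^{t\Delta_B}u_0^\star\|_{L^p(B)}\qquad\text{for all small }t>0\,.
$$
\end{theorem}

Thus, for data in $\KK_\beta$ and finite $p\ge1$, \emph{inequality \eqref{Lp} is valid if and only if $p\le2$}. For $p=2$ \emph{it is valid in $\KK_\alpha$ if and only if $\alpha\le\beta$}. For unrestricted data it fails for every $p\in(1,\infty)$, and \eqref{conc} already fails in $\KK_\alpha$ for $\alpha>\beta/2$. We do not decide the remaining pairs $(p,\alpha)$; in particular we leave open $p=\infty$, and $p=1$ for unrestricted data.

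Letting $t\to\infty$ in \eqref{comp} gives the comparison in $L^p$, $1\le p\le2$, for the Poisson problem of \cite{ANT} in every dimension, provided $f^\star\in\KK_\beta$. The last assertion of Theorem \ref{main} likewise gives $\lambda_1(\O)-\lambda_1(B)\ge\kappa\As(\O)^2$ for the first Robin eigenvalue. This is the inequality of \cite{BFNT}, with an explicit dependence on $\beta$ and $R$.

Theorem \ref{PS} cannot be applied along the flow, because we have no control on the slope of $u(t)^\star$. The main step is Theorem \ref{key}, where no slope is prescribed for $u^\star$ and the partner of $u$ in \eqref{HL=} is chosen instead. If $W$ solves the backward problem in $B$, the partner is the best monotone approximation of $u^\star W/v$. Several ingredients are borrowed. Carrying a radial logarithmic derivative bounded by $\beta$ over to level sets is the device of \cite{Bo}, \cite{Da}. The weight $W/v$ is that of the general relative entropy method \cite{MMP}. The monotone approximation is the isotonic regression \cite{BBBB}, which is closely related to Halperin's level function \cite{Ha}. The manifolds considered in \cite{CMW} are treated at the end of Section \ref{sec:par}.

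\section{Notation and preliminary results}
We write $|E|$ and $P(E)$ for measure and perimeter, and $S(r)=P(B_r)$. Radial functions are identified with functions of $r=|x|$. The cone $\KK_\beta$ is convex and closed in $L^2(B)$, and its nonzero elements are strictly positive on $\overline B$.

Let $u\ge0$ be bounded on $\O$ and let $L=\operatorname{ess\,sup}u$. For $0\le\tau\le L$ define $r(\tau)$ by
$$
|B_{r(\tau)}|=\mu(\tau):=|\{u>\tau\}|\,,
$$
so that $\{u^\star>\tau\}=B_{r(\tau)}$. We put $\ell=-r'\ge0$. In expressions depending on $\tau$, radial functions are evaluated at $r(\tau)$. For instance, $-\mu'=S\ell$ a.e.

The Hardy--Littlewood inequality reads $\int_\O uw\le\int_Bu^\star w^\star$. Equality holds if and only if
\begin{equation}\label{nested}
(u(x)-u(x'))(w(x)-w(x'))\ge0\qquad\text{for a.e. }(x,x')\in\O\times\O
\end{equation}
(see \cite[Section 2]{BCFM}). Moreover, $u\prec v$ implies $\int_Bu^\star w\le\int_Bvw$ for every bounded $w=w^\star\ge0$.

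If in addition $u\in H^1(\O)$, let
$$
P_i(\tau)=P(\{u>\tau\};\O),\qquad P_e(\tau)=\mathcal H^{N-1}(\partial\O\cap\{u>\tau\}),\qquad
Q(\tau)=-\frac d{d\tau}\int_{\{u>\tau\}}|\nabla u|^2,
$$
where $P_e$ refers to the trace of $u$. The Cauchy--Schwarz inequality, the coarea formula for the extension of $u$ by zero, and the isoperimetric inequality give, for a.e.\ $\tau\in(0,L)$,
\begin{equation}\label{level}
P_i^2\le S\ell\,Q\,,\qquad P_i+P_e=P(\{u>\tau\})=:\lambda S\,,\qquad\lambda\ge1\,.
\end{equation}
If $\Phi_1,\Phi_2$ are nondecreasing, absolutely continuous and vanish at $0$, then
\begin{equation}\label{coarea}
\int_\O(\Phi_1'\Phi_2')(u)|\nabla u|^2+\beta\int_{\partial\O}(\Phi_1\Phi_2)(u)
=\int_0^L\big[\Phi_1'\Phi_2'\,Q+\beta(\Phi_1\Phi_2)'P_e\big]\,d\tau\,.
\end{equation}

The quantitative isoperimetric inequality \cite{FMP} states that $\As(E)^2\le C_N(P(E)/S(r)-1)$ if $|E|=|B_r|$. As in \cite{HN}, we pass from a level set to $\O$. For $E\subset\O$, the triangle inequality gives $\As(\O)\le\As(E)+2(1-(r/R)^N)$. Hence, with a larger $C_N$,
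\begin{equation}\label{asym}
\As(\O)^2\le C_N\big(\lambda-r/R\big)\qquad\text{for a.e. }\tau\in(0,L)\,.
\end{equation}

The first lemma collects known properties of isotonic regression.

\begin{lemma}\label{iso}
Let $m$ be a finite absolutely continuous measure on $[0,L]$. Let $\gamma\ge0$ be absolutely continuous, with $\gamma(0)=0$. Then $\int(\gamma-\omega)^2dm$ has a minimizer $\eta$ among bounded nondecreasing functions $\omega$ such that $\eta$ is absolutely continuous, $\eta(0)=0$, and $\eta'=0$ a.e.\ in $\{\eta\ne\gamma\}$.
\end{lemma}

\begin{proof}
Assume first that $m$ has positive density. Using $s=m([0,\tau])$ as variable, let $\Gamma(s)=\int_0^\tau\gamma\,dm$. This is a $C^1$ function, and so is its convex envelope $\Gamma_0$. Put $\eta(\tau)=\Gamma_0'(s)$. Since $0\le\Gamma_0\le\Gamma$ and $\Gamma'(0)=0$, we have $\eta(0)=0$. At an interior point where $\eta\ne\gamma$ we have $\Gamma_0<\Gamma$, so $\eta$ is constant nearby. Looking at the first and last points of $[\tau_1,\tau_2]$ where $\eta=\gamma$, if there are any, we get
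\begin{equation}\label{osc}
0\le\eta(\tau_2)-\eta(\tau_1)\le\int_{\tau_1}^{\tau_2}|\gamma'|\,d\tau\,.
\end{equation}
For bounded nondecreasing $\omega$ we have $\int(\gamma-\eta)\omega\,dm=-\int(\Gamma-\Gamma_0)\,d\omega\le0$, with equality for $\omega=\eta$. Therefore $\eta$ is a minimizer.

In general, apply this to $m+\e\,d\tau$. By \eqref{osc}, the minimizers converge uniformly along a sequence $\e\to0$. The limit is a minimizer for $m$, vanishes at $0$, satisfies \eqref{osc}, and is locally constant where it differs from $\gamma$.
\end{proof}

Next we show that the radial flow preserves $\KK_\beta$ and improves the bound on the slope.

\begin{lemma}\label{radial}
Let $0\not\equiv v_0\in\KK_\beta$ and $v(t)=e^{t\Delta_B}v_0$. Then $v$ is continuous and positive on $\overline B\times[0,\infty)$, and
$$
0\le-v_r\le\beta\Big(1-\theta(t)+\theta(t)\frac rR\Big)v\qquad\text{for }t>0\,.
$$
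\end{lemma}

\begin{proof}
For $t>0$ the function $v$ is nonnegative, radial and smooth up to $\partial B$. The function $\zeta=-v_r$ solves $\zeta_t-\Delta\zeta=-(N-1)\zeta/r^2$. It vanishes at $r=0$ and equals $\beta v$ at $r=R$. Put $b=\beta(1-\theta+\theta r/R)$ and $g=\zeta-bv$. Where $g>0$ we have $\zeta>bv\ge0$. Since $\theta'=(1-\theta)/R^2$, on that set
\begin{align*}
g_t-\Delta g&=-\Big(\frac{N-1}{r^2}+2b_r\Big)\zeta-(b_t-\Delta b)v\\
&\le-\beta(1-\theta)\Big(\frac{N-1}{r^2}-\frac{1-r/R}{R^2}\Big)v\le0\,.
\end{align*}
As $g_+$ vanishes at $r=0$ and $r=R$, the integral $\int_Bg_+^2$ is nonincreasing in $t$. It tends to $0$ as $t\to0$, because $v(t)\to v_0$ in $H^1(B)$. Hence $g\le0$. The same argument with $g=-\zeta$ gives $\zeta\ge0$. Finally, the functions $v(t)$ are nonzero, uniformly bounded elements of $\KK_\beta$. They are therefore positive and uniformly Lipschitz, and their continuity in $L^2$ improves to continuity in the uniform norm.
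\end{proof}

\begin{lemma}\label{crit}
Let $\DD$ be smooth and independent of $t$, and let $\LL=-\operatorname{div}(\DD\nabla)$ with the boundary condition of \eqref{P}. Suppose that $u_0\in L^2(\O)$ vanishes identically on no component of $\O$. Then, for $t>0$, the smooth function $u=e^{-t\LL}u_0$ satisfies $\nabla u\ne0$ a.e.
\end{lemma}

\begin{proof}
Otherwise all derivatives of $u$ of positive order vanish at some point $x_0$, since they do so a.e.\ in $\{\nabla u=0\}$. The function $H(\cdot,y)=\cosh(y\sqrt\LL)\LL u$ solves $H_{yy}+\operatorname{div}(\DD\nabla H)=0$ in $\O\times\RR$ and vanishes to infinite order at $(x_0,0)$. By strong unique continuation \cite{Ar}, $\LL u=0$ on the component of $x_0$. On that component $\LL$ and $e^{-t\LL}$ are injective. So $u_0=0$ there, a contradiction.
\end{proof}

\section{P\'olya--Szeg\H o type inequalities for the Robin energy}
In this section we prove Theorem \ref{PS}, and then the variant needed for parabolic problems.

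\begin{proof}[Proof of Theorem \ref{PS}]
Let $2ab\le\beta(a+b)$. We may assume $u,w\not\equiv0$. Put $\zeta=u+w$. By \eqref{nested}, the essential range of $(u,w)$ is a monotone subset of the plane. Hence $u=\Phi_1(\zeta)$ and $w=\Phi_2(\zeta)$, where $\Phi_1,\Phi_2$ are nondecreasing, vanish at $0$, and add up to the identity. It follows that $u^\star=\Phi_1(\zeta^\star)$ and $w^\star=\Phi_2(\zeta^\star)$. Thus $\zeta^\star=u^\star+w^\star$ is Lipschitz, with range $[\tau_0,L]$, say. We compare the integrands in \eqref{coarea} for $\zeta$ on $\O$ and for $\zeta^\star$ on $B$.

For $\tau<\tau_0$ they are $\beta(\Phi_1\Phi_2)'P(\O)$ and $\beta(\Phi_1\Phi_2)'P(B)$, and $P(\O)\ge P(B)$. For a.e.\ $\tau>\tau_0$, the identity $\zeta^\star(r(\tau))=\tau$ gives $|\nabla\zeta^\star|\,\ell=1$. So the second integrand equals $\Phi_1'\Phi_2'S/\ell$. The slope conditions give $\Phi_1'\le a\ell\Phi_1$ and $\Phi_2'\le b\ell\Phi_2$, whence
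$$
\beta(\Phi_1\Phi_2)'\ge\beta\Big(\frac1a+\frac1b\Big)\frac{\Phi_1'\Phi_2'}\ell\ge\frac{2\Phi_1'\Phi_2'}\ell\,.
$$
By \eqref{level}, the first integrand is at least
$$
\frac{\Phi_1'\Phi_2'}\ell\Big(\frac{P_i^2}S+2P_e\Big)\ge\frac{\Phi_1'\Phi_2'}\ell\,(2P_i-S+2P_e)\ge\frac{\Phi_1'\Phi_2'}\ell\,S\,.
$$
This proves \eqref{PSR}.

Now let $2ab>\beta(a+b)$ and $\O=B$. Denote by $\langle\cdot\rangle$ the mean over the unit sphere. Let $Y$ be a smooth function on the sphere with $\langle Y\rangle=0$. Put $M=\max|Y|$ and $q(\xi)=\langle\mathbf 1_{\{Y<\xi\}}\rangle$. For small $\e>0$ define
$$
\zeta(x)=\frac{(|x|/R)^N}{1+\e Y(x/|x|)}\,,\qquad
\Lambda(s)=\frac{|B\cap\{\zeta<s\}|}{|B|}=\big\langle\min\{1,s(1+\e Y)\}\big\rangle\,.
$$
The function $\varrho=R\Lambda(\zeta)^{1/N}$ is Lipschitz and equimeasurable with $|x|$. Therefore
\begin{equation}\label{pair}
u=e^{-a\varrho},\qquad w=e^{-b\varrho}
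\end{equation}
satisfy \eqref{HL=}, with $u^\star=e^{-a|x|}$ and $w^\star=e^{-b|x|}$. Moreover,
$$
\EE_B(u,w)-\EE_B(u^\star,w^\star)=ab\int_Be^{-(a+b)\varrho}\big(|\nabla\varrho|^2-1\big)
+\beta\int_{\partial B}\big(e^{-(a+b)\varrho}-e^{-(a+b)R}\big).
$$

Where $\zeta<1/(1+\e M)$ we have $\varrho=|x|(1+\e Y)^{-1/N}$, so that $|\nabla\varrho|^2-1=-2\e Y/N+O(\e^2)$. Since $\langle Y\rangle=0$, this region contributes $O(\e^2)$.

In the rest of $B$ write $\zeta=1/(1+\e\xi)$, with $|\xi|\le M$. There $\varrho=R+O(\e)$, and both $\Lambda'(\zeta)$ and $|\nabla\varrho|$ equal $q(\xi)+O(\e)$ a.e. The variable $\xi$ is distributed with density $\e|B|(q(\xi)+O(\e))$. This region therefore contributes
$$
\e|B|e^{-(a+b)R}\,ab\int_{-M}^M(q^2-1)q\,d\xi+O(\e^2)\,.
$$

On $\partial B$ we have $\xi=Y$ and $R-\varrho=\frac{\e R}N\int_{-M}^Yq\,d\xi+O(\e^2)$. The mean of the last integral is $\int q(1-q)\,d\xi$, and $RP(B)/N=|B|$. Altogether,
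$$
\EE_B(u,w)-\EE_B(u^\star,w^\star)=\e|B|e^{-(a+b)R}\int_\RR q(1-q)\big[\beta(a+b)-ab(1+q)\big]d\xi+O(\e^2)\,.
$$
Choose $q_0\in(0,1)$ with $ab(1+q_0)>\beta(a+b)$, and a spherical cap $C$ with $\langle\mathbf 1_C\rangle=1-q_0$. For $Y=\mathbf 1_C-\langle\mathbf 1_C\rangle$ the function $q$ takes only the values $0,q_0,1$, and the integral is negative. It remains negative for smooth, uniformly bounded approximations of this $Y$ with mean zero. We fix one of them and take $\e$ small.
\end{proof}

For a positive radial weight $h\in C(\overline B)$ we define
\begin{equation}\label{Psi}
\Psi(u,h)=\sup\Big\{\int_B\Big(2u^\star w-\frac{w^2}h\Big)dx:\ w=w^\star\ge0\text{ bounded}\Big\}.
\end{equation}
In the next theorem neither a slope condition on $u^\star$ nor any monotonicity of $h$ is required.

\begin{theorem}\label{key}
Let $v,W\in\KK_\beta\cap C^2(\overline B)$ be positive and let $h=W/v$. Let $\theta\in[0,1]$ be such that $-v_r\le\beta(1-\theta+\theta r/R)v$. Let $u\in H^1(\O)\cap C^\infty(\O)$ be bounded and nonnegative, with $\nabla u\ne0$ a.e. Then there is a nondecreasing absolutely continuous function $\eta$, with $\eta(0)=0$, such that $w=\eta(u^\star)$ attains the supremum in \eqref{Psi} and
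\begin{equation}\label{keyineq}
\int_\O\eta'(u)|\nabla u|^2+\beta\int_{\partial\O}u\,\eta(u)\ge
-\frac12\int_B\frac{w^2}h\Big(\frac{\Delta v}v+\frac{\Delta W}W\Big)+\theta\kappa\As(\O)^2\,\Psi(u,h)\,.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $\eta$.} Since $\nabla u\ne0$ a.e., the coarea formula shows that $\mu$ is absolutely continuous on $[0,L]$, and hence so is $r$. Also $r(0)=R$, $r(L)=0$ and $r(u^\star(x))=|x|$. Thus every competitor in \eqref{Psi} has the form $\omega(u^\star)$ with $\omega$ nondecreasing. Put
$$
k(\tau)=h(r(\tau))\,,\qquad\gamma(\tau)=\tau k(\tau)\,,\qquad dm=\frac{S\ell}k\,d\tau\,.
$$
The integral in \eqref{Psi} equals $\int[\gamma^2-(\gamma-\omega)^2]\,dm$. It is maximized by the function $\eta$ of Lemma \ref{iso}. Let $z=\eta/k$. Comparing $\eta$ with its multiples, we find
\begin{equation}\label{Psiz}
\Psi(u,h)=\int\eta^2\,dm=\int_0^Lkz^2S\ell\,d\tau\,.
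\end{equation}
Up to a null set, $(0,L)$ splits into a set $I_0$ where $\eta'=0$ and a set $I_1$ where $\eta=\gamma$ and $\eta'=\gamma'$.

\emph{Step 2: reduction to single levels.} Set
$$
\phi=-\frac{v_r}v\,,\qquad\psi=-\frac{W_r}W\,,\qquad\sigma=\frac{\phi+\psi}2\,,\qquad c=\psi-\phi=-\frac{h_r}h\,.
$$
Then $0\le\sigma\le\beta$, $|c|\le\beta$ and $k'=c\ell k$. For $\xi\in C^1([0,R])$, the absolutely continuous function $z^2S\xi$ vanishes at $\tau=0$ and at $\tau=L$. Hence
\begin{equation}\label{parts}
\int_0^L(z^2)'S\xi\,d\tau=\int_0^Lz^2(S\xi)_r\,\ell\,d\tau\,.
\end{equation}
A direct computation gives
$$
\frac{(Sh\sigma)_r}S-h\phi^2=-\frac h2\Big(\frac{\Delta v}v+\frac{\Delta W}W\Big).
$$
We use \eqref{coarea}, and \eqref{parts} with $\xi=h\sigma$. They show that the left-hand side of \eqref{keyineq}, minus the first term on the right, equals $\int_0^LE\,d\tau$, where
$$
E=\eta'Q+\beta(\tau\eta)'P_e-kS\big[\sigma(z^2)'-\phi^2\ell z^2\big].
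$$

\emph{Step 3: $E\ge0$ a.e.} On $I_0$ we have $(z^2)'=-2c\ell z^2$. Since $2\sigma c+\phi^2=\psi^2$, it follows that $E\ge kS\ell z^2\psi^2\ge0$.

On $I_1$ put
$$
y=\tau\ell\,,\qquad n=1+\frac{cy}2\,,\qquad\chi=\frac{P_i}{P_i+P_e}\in[0,1]\,.
$$
Here $z=\tau$, $z'=1$, $\eta'=k(1+cy)$ and $(\tau\eta)'=2n\tau k$. The monotonicity of $\eta$ gives $1+cy\ge0$, and so $n\ge1/2$. If $y>0$, then \eqref{level} gives $Q\ge\tau S\chi^2/y$ and $P_e=\lambda(1-\chi)S$. Therefore
\begin{align}
\frac E{\tau kS}&\ge\frac{(1+cy)\chi^2}y+2n\lambda\beta(1-\chi)-2\sigma+\phi^2y\notag\\
&=\frac{(n\chi-\sigma y)^2}y+\frac{(1-\chi^2)c^2y}4+2n(1-\chi)(\lambda\beta-\sigma)\,.\label{squares}
\end{align}
The identity follows from $n^2=1+cy+c^2y^2/4$ and $\phi^2+\sigma c=\sigma^2+c^2/4$. All three terms in \eqref{squares} are nonnegative. If $y=0$, then $\chi=0$ by \eqref{level}, and the same bound holds with only the last term. This proves \eqref{keyineq} for $\theta=0$.

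\emph{Step 4: the remainder.} Let $J=\{\tau\in I_1:\ y\le1/(4\beta)\}$. On $J$ we have $n\ge7/8$ and $\sigma y\le1/4$. If $\chi\ge1/2$, the first term in \eqref{squares} is at least $4\beta(3/16)^2>\beta/8$. If $\chi<1/2$, the last term is at least
$$
\frac78(\lambda\beta-\sigma)\ge\frac7{16}\,\theta\beta\Big(\lambda-\frac rR\Big),
$$
because $\sigma\le\beta-\frac12\theta\beta(1-r/R)$. By \eqref{asym} and $\As(\O)\le2$, there is $c_N'>0$ such that
\begin{equation}\label{onJ}
\int_0^LE\,d\tau\ge c_N'\,\theta\beta\As(\O)^2\int_J\tau kS\,d\tau\,.
\end{equation}
Outside $J$ we have $(z^2)'\le8\beta\ell z^2$ a.e. Take $\xi=re^{8\beta r}$ in \eqref{parts}. Since $(S\xi)_r\ge S(N+8\beta\xi)$, we obtain
$$
N\int_0^Lz^2S\ell\,d\tau\le\int_J2\tau S\xi\,d\tau\le2Re^{8\beta R}\int_J\tau S\,d\tau\,.
$$
Finally, $|c|\le\beta$ gives $\max h\le e^{\beta R}\min h$. By \eqref{Psiz},
$$
\int_J\tau kS\,d\tau\ge\frac N{2R}\,e^{-9\beta R}\,\Psi(u,h)\,.
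$$
Together with \eqref{onJ}, this proves \eqref{keyineq} with $c_N=Nc_N'/2$ in \eqref{delta}.
\end{proof}

\section{Schwarz symmetrization for parabolic Robin problems}\label{sec:par}
The following family of inequalities takes the place of \eqref{conc}.

\begin{proposition}\label{bil}
Under the assumptions of Theorem \ref{main}, let $f=F=0$ and $T>0$. For every $0\not\equiv G\in\KK_\beta$ and every bounded $\varphi\ge0$ on $\O$,
\begin{equation}\label{bilin}
2\int_\O u(T)\,\varphi\,dx\le\delta(T)\int_Bv(T)\Big(G+\frac{(\varphi^\star)^2}G\Big)dx\,.
\end{equation}
\end{proposition}

\begin{proof}
Adding a small constant to $u_0$ and $v_0$, we may assume that both are positive. We may also assume that $\DD$ is smooth in $x$ and piecewise constant in $t$. Indeed, $\DD$ is the a.e.\ limit of uniformly bounded symmetric matrices $\DD_j\ge I$ of this kind. The corresponding solutions satisfy the energy estimate
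$$
\|u_j(T)-u(T)\|_{L^2}^2\le\int_0^T\!\!\int_\O|(\DD_j-\DD)\nabla u|^2\,dx\,dt\to0\,.
$$

Let $W(t)=e^{(T-t)\Delta_B}G$, $h=W/v$ and $\Psi(t)=\Psi(u(t),h(t))$. By Lemma \ref{radial}, $h$ is continuous and positive on $\overline B\times[0,T]$. Since $0\le u\le\|u_0\|_\infty$, truncation shows that only functions $w\le\|u_0\|_\infty\max h$ matter in \eqref{Psi}. Rearrangement is a contraction in $L^2$, so $\Psi$ is continuous on $[0,T]$.

Fix $t\in(0,T)$ which is not a jump time of $\DD$. By Lemmas \ref{radial} and \ref{crit}, Theorem \ref{key} applies to $u(t),v(t),W(t)$ with $\theta=\theta(t)$. Let $\eta$ and $w$ be the functions it provides. The Hardy--Littlewood inequality gives, for every $s$,
$$
\Psi(s)\ge2\int_\O u(s)\,\eta(u(t))\,dx-\int_B\frac{w^2}{h(s)}\,dx\,.
$$
Equality holds at $s=t$, because $u(t)$ and $\eta(u(t))$ satisfy \eqref{HL=}. Since $h_t/h=-\Delta v/v-\Delta W/W$, we deduce
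$$
\limsup_{s\uparrow t}\frac{\Psi(t)-\Psi(s)}{t-s}\le2\int_\O u_t\,\eta(u)\,dx-\int_B\frac{w^2}h\Big(\frac{\Delta v}v+\frac{\Delta W}W\Big)dx\,.
$$
Test \eqref{P} at time $t$ with $\eta_j(u)$, where $\eta_j(\tau)=\int_0^\tau\min\{\eta',j\}$. Ellipticity and monotone convergence give
$$
-\int_\O u_t\,\eta(u)\ge\int_\O\eta'(u)|\nabla u|^2+\beta\int_{\partial\O}u\,\eta(u)\,.
$$
By \eqref{keyineq}, the upper limit above is at most $-2\theta(t)\kappa\As(\O)^2\Psi(t)$. This holds for all but finitely many $t$, so the continuous function $\Psi/\delta^2$ is nonincreasing.

At $t=0$ we use $u_0\prec v_0$. Every competitor $w$ satisfies
$$
\int_B\Big(2u_0^\star w-\frac{w^2}{h(0)}\Big)\le\int_Bv_0\Big(2w-\frac{w^2}{W(0)}\Big)\le\int_Bv_0W(0)=\int_Bv(T)\,G\,.
$$
Hence $\Psi(T)\le\delta(T)^2\int_Bv(T)G$. Taking $w=\delta(T)\varphi^\star$ in the definition of $\Psi(T)$ and using the Hardy--Littlewood inequality, we obtain \eqref{bilin}.
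\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t>0$ and put
$$
\tilde v=\delta(t)\,e^{t\Delta_B}v_0+\int_0^t\delta(t-s)\,e^{(t-s)\Delta_B}F(s)\,ds\,.
$$
Then $\tilde v\le v(t)$, and $\tilde v\in\KK_\beta$ by Lemma \ref{radial}. If $\tilde v\equiv0$, all the data vanish up to time $t$ and there is nothing to prove. Otherwise, apply Proposition \ref{bil} to each term in Duhamel's formula for $u(t)$, always with the same $G$ and $\varphi$. This gives
$$
2\int_\O u(t)\,\varphi\,dx\le\int_B\tilde v\Big(G+\frac{(\varphi^\star)^2}G\Big)dx\,.
$$
Since $0\le p-1\le1$, the function $G=\tilde v^{\,p-1}$ belongs to $\KK_\beta$. Take this $G$ and $\varphi=u(t)^{p-1}$, with $\varphi=1$ if $p=1$. By Young's inequality,
$$
2\int_\O u(t)^p\le\int_B\tilde v^{\,p}+\int_B(u(t)^\star)^{2p-2}\,\tilde v^{\,2-p}
\le\frac2p\int_B\tilde v^{\,p}+\frac{2p-2}p\int_\O u(t)^p\,.
$$
Hence $\|u(t)\|_{L^p}\le\|\tilde v\|_{L^p}$. This proves \eqref{comp} and the last assertion. If $\O$ is not a ball, then $\As(\O)>0$, because $\partial\O$ is Lipschitz. In that case $\delta<1$ on $(0,\infty)$, so $\tilde v<v(t)$ and \eqref{comp} is strict.
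\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The numbers $a=\alpha$ and $b=(p-1)\alpha$ satisfy $2ab>\beta(a+b)$. The pair \eqref{pair} then has the form $(u_0,u_0^{p-1})$, and
$$
\EE_B\big(u_0,u_0^{p-1}\big)<\EE_B\big(u_0^\star,(u_0^\star)^{p-1}\big)\,.
$$
For $u(t)=e^{t\Delta_B}u_0$ and $t>0$ we have $\frac d{dt}\int_Bu^p=-p\,\EE_B(u,u^{p-1})$. As $t\to0$, $u(t)\to u_0$ in $H^1(B)$. Moreover $u$ stays between two positive constants, by comparison with multiples of $e^{t\Delta_B}1$ and Lemma \ref{radial}. So the derivative tends to $-p\,\EE_B(u_0,u_0^{p-1})$. The same holds for $u_0^\star$. The two norms agree at $t=0$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Riesz}]
We may assume $g\not\equiv0$. Inequality \eqref{RR} follows from \eqref{bilin} with $\DD=I$, $u_0=f$, $v_0=f^\star$, $\varphi=g$ and $G=g^\star$. If $\alpha>\beta$, take $f=g=u_0$ from Theorem \ref{sharp} with $p=2$, and use $\int_Bf\,e^{2t\Delta_B}f=\|e^{t\Delta_B}f\|_{L^2}^2$.
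\end{proof}

We conclude with the Riemannian setting. Let $\O$ be a relatively compact Lipschitz open set, with nonempty boundary, in a connected $N$-dimensional Riemannian manifold $M$. Let $B_r$ now denote concentric geodesic balls in the simply connected space of constant curvature $K$. Let $B=B_R$, with $R<\pi/\sqrt K$ if $K>0$. Assume that, for some $\Theta>0$, we have $|\O|=\Theta|B|$ and
\begin{equation}\label{isoM}
P(E)\ge\Theta P(B_r)\qquad\text{whenever }E\subset\O\text{ and }|E|=\Theta|B_r|\,.
\end{equation}
Condition \eqref{isoM} holds in the following cases:
\begin{itemize}
\item in the model spaces themselves, with $\Theta=1$;
\item if $M$ is closed and $\mathrm{Ric}\ge N-1$, with $K=1$ and $\Theta=|M|/|\mathbb S^N|$ (see \cite{Gr});
\item if $M$ is complete, $\mathrm{Ric}\ge0$ and the asymptotic volume ratio is $\Theta>0$, with $K=0$ (see \cite{Br}).
\end{itemize}

\begin{theorem}
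Assume \eqref{isoM}, and define rearrangements and integrals on $B$ using $\Theta$ times the volume measure. Then \eqref{RR} and \eqref{comp} hold for the Laplace--Beltrami operators of $\O$ and $B$, under the same assumptions on the data.
\end{theorem}

\begin{proof}
Put $S(r)=\Theta P(B_r)$, and replace $\theta$ by $0$ and $\delta$ by $1$ throughout. In Lemma \ref{radial} we then have $b=\beta$. The coefficient $(N-1)/r^2$ becomes $-(S_r/S)_r$, which is positive, and only its sign is used. Lemmas \ref{iso} and \ref{crit} are unchanged, and \eqref{level} follows from \eqref{isoM}. Steps 1--3 of the proof of Theorem \ref{key} use the geometry only through \eqref{level}, \eqref{coarea} and the formula $\Delta v=(Sv_r)_r/S$ for radial $v$. Thus \eqref{keyineq} holds with $\theta=0$. The proofs of \eqref{bilin}, \eqref{comp} and \eqref{RR} now apply without change.
\end{proof}

\end{document}
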